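\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Span}{Span}

\title{Singularity of random integer matrices via congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karingula and Lovett proved that an $n \times n$ matrix with independent uniform entries in $\{-m,\ldots,m\}$ is singular with probability at most $m^{-cn}$, where $c>0$ is an absolute constant. We give a two-page elementary proof of this theorem for all $n$ and $m$. The idea is to compare the rows of the matrix with random vectors that are congruent to each other modulo a power of two. The proof needs only linear algebra and H\"older's inequality. It uses no Fourier analysis, nets or Littlewood--Offord estimates, and it does not rely on earlier singularity bounds.
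\end{abstract}

\section{Introduction}

In this paper we revisit the singularity of random integer matrices whose dimension and entries may both be large. A matrix with independent uniform entries in $\{-m,\ldots,m\}$ has a zero first row with probability $(2m+1)^{-n}$. Karingula and Lovett \cite{KL} showed that this lower bound on the singularity probability is correct up to a constant factor in the exponent. We give a short, self-contained proof of their result.

\begin{theorem}[Singularity of random matrices \cite{KL}]
\label{main}
There is an absolute constant $c>0$ such that the following holds for all $n,m \ge 1$. If the entries of an $n \times n$ matrix $M$ are independent and uniform in $\{-m,\ldots,m\}$, then
$$
\Pr[M \text{ is singular}] \le m^{-cn}.
$$
\end{theorem}

Our proof gives $c=1/800$. It also gives the bound $8^n m^{-(n-1)/4}$, so any $c<1/4$ works once both $n$ and $m$ are large enough.

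\subsection{Connections to coding theory}

The theorem was motivated in \cite{KL} by MDS matrices, which are $k \times n$ matrices all of whose $k \times k$ submatrices are nonsingular. As observed there, a union bound over the submatrices shows that integer MDS matrices exist with entries bounded by a polynomial in $n/k$. Hence MDS codes of constant rate over the integers have generator matrices with bounded entries. With the proof below, this fact becomes elementary as well.

\subsection{Related works}

For random sign matrices, the first exponential bound is due to Kahn, Koml\'os and Szemer\'edi \cite{KKS}. Tao and Vu \cite{TV} simplified their argument, and Bourgain, Vu and Wood \cite{BVW} sharpened the method and extended it to general discrete entries. Rudelson and Vershynin \cite{RV} found a geometric proof that covers sub-Gaussian entries. The optimal exponential rate was obtained by Tikhomirov \cite{Tik} for signs, and by Jain, Sah and Sawhney \cite{JSS} for any fixed finitely supported distribution. A recent preprint of Hu, Song and Wu \cite{HSW} gives exact asymptotics for the uniform distribution on a fixed finite set.

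Hunter, Kwan and Sauermann \cite{HKS} gave a combinatorial proof of an exponential bound, which applies to the permanent too. It combines Kesten's anti-concentration inequality with a recursion on minors, and gives $e^{-c_p n}$, for an unspecified $c_p>0$, when no value of an entry has probability above $p$.

These results address the case of fixed $m$. For fixed $n \ge 2$, Katznelson \cite{Kat} showed that the singularity probability has order $m^{-n}\log m$. When both parameters grow, Vempala, Wang and Woodruff \cite{VWW} adapted the method of \cite{KKS} to get the bound $m^{-cn}$ for entries that are sums of $m$ independent lazy signs. For uniform entries, the only previous proof that we know is the one in \cite{KL}.

\subsection{Proof techniques}

The proof in \cite{KL} is geometric. It studies a unit vector orthogonal to $n-1$ rows, using spectral norm bounds, compressible vectors, Esseen's lemma, and nets for the level sets of the least common denominator. For bounded $m$ it appeals to \cite{RV}.

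Our proof is closer to those of Kahn, Koml\'os and Szemer\'edi \cite{KKS} and Tao and Vu \cite{TV}. We take from them the idea of exchanging some rows for auxiliary random vectors, which are more likely than the rows to fall in a given proper subspace. Lemma~\ref{exchange} is a weighted form of their exchange argument. The weights remove the need to sort subspaces by density or by dimension. Like them, we keep the auxiliary vectors linearly independent by an observation of Odlyzko \cite{Odl}.

The new ingredient is the choice of auxiliary vectors. In \cite{KKS,TV} they are independent and sparse, and their advantage over the rows is established by a Fourier argument going back to Hal\'asz \cite{Hal}. Ours have the same distribution as the rows, but they are \emph{dependent}: they all lie in one random residue class. A proper subspace misses many residue classes altogether, so it is denser on average in the remaining ones, and the advantage follows from H\"older's inequality. This use of convexity is in the spirit of dependent random choice \cite{FS}. Modular reduction has been used before, in a different way, to give simple proofs of $o(1)$ singularity bounds; see for example \cite{FKS}.

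\subsection{Directions for further research}

Karingula and Lovett conjectured an analog of Theorem~\ref{main} for arbitrary real distributions, with $1/m$ replaced by the largest probability of a single value. Our argument does not prove this, as it needs the entries to be spread out both across residue classes and within each class. For the same reason it says nothing about sign matrices. It would be interesting to find a substitute for residue classes in these settings.

\paragraph{Paper outline.}
Section~\ref{sec:overview} defines the auxiliary vectors and states two lemmas about them. Section~\ref{sec:estimates} contains a standard counting estimate. The lemmas are proved in Sections~\ref{sec:exchange} and~\ref{sec:congruent}, and Theorem~\ref{main} is deduced in Section~\ref{sec:complete}.

\section{General approach}
\label{sec:overview}

\paragraph{Notation.}
Theorem~\ref{main} is trivial for $m=1$, so assume $m \ge 2$. Set $q=2m+1$ and $\Omega=\{-m,\ldots,m\}^n$. The rows $X_1,\ldots,X_n$ of $M$ are independent and uniform in $\Omega$. All subspaces are linear subspaces of $\Q^n$. Let $\V$ be the finite set of proper subspaces that are spanned by points of $\Omega$. For $V \in \V$ define
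$$
P(V)=\Pr[\Span(X_1,\ldots,X_n)=V], \qquad \mu(V)=\frac{|V \cap \Omega|}{|\Omega|}>0.
$$
Thus $\Pr[M \text{ is singular}]=\sum_{V \in \V} P(V)$.

\paragraph{Auxiliary vectors.}
Let $K$ be the largest power of two with $K^2 \le q$. Since $q \ge 5$, we have $K \ge 2$. Fix an integer $1 \le k \le n$, to be chosen at the end, and set
$$
\delta=\frac1K+\frac1q, \qquad \eta=K^{-(n-k+1)}.
$$
Each residue class modulo $K$ has at least $K$ and at most $\delta q$ elements in $\{-m,\ldots,m\}$.

\begin{definition}[Congruent sample]
Partition $\Omega$ into \emph{cells}, where two points share a cell if they are congruent modulo $K$ in every coordinate. Let $B$ be the cell containing a uniformly random point of $\Omega$. Given $B$, sample $Y_1,\ldots,Y_k$ independently and uniformly from $B$. For $V \in \V$ define
$$
R(V)=\Pr[Y_1,\ldots,Y_k \text{ are linearly independent and all lie in } V].
$$
\end{definition}

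\paragraph{The two main lemmas.}
The ratio $R(V)/\mu(V)^k$ compares the congruent sample with $k$ independent rows. The first lemma bounds the sum of this ratio against $P$.

\begin{lemma}
\label{exchange}
We have
$$
\sum_{V \in \V} P(V)\,\frac{R(V)}{\mu(V)^k} \le \binom{n}{k}
\qquad \text{and} \qquad
\sum_{V \in \V} \frac{P(V)}{\mu(V)} \le n.
$$
\end{lemma}

The second lemma shows that the ratio is exponentially large in $k$, unless $\mu(V)$ is tiny.

\begin{lemma}
\label{gain}
Every $V \in \V$ satisfies
$$
1 \le \delta^{k-1}\,\frac{R(V)}{\mu(V)^k}+\frac{k\eta}{\mu(V)}.
$$
\end{lemma}

Multiply the last inequality by $P(V)$ and sum over $V \in \V$. By Lemma~\ref{exchange}, this gives
\begin{equation}
\label{eq:bound}
\Pr[M \text{ is singular}] \le \binom{n}{k}\delta^{k-1}+kn\eta.
\end{equation}
It remains to prove the two lemmas and to choose $k$.

\section{Preliminary estimates}
\label{sec:estimates}

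We need one standard fact \cite{Odl}, which says that a subspace of large codimension contains few points of a product set.

\begin{claim}
\label{box}
Let $A=A_1 \times \cdots \times A_n$, where each $A_i \subset \Z$ is finite and has at least $L \ge 1$ elements. If $U$ is a subspace of dimension at most $d$, then $|U \cap A| \le L^{-(n-d)}|A|$.
\end{claim}

\begin{proof}
There is a set $I$ of at most $d$ coordinates whose values determine a vector of $U$. Hence $|U \cap A| \le \prod_{i \in I}|A_i| \le L^{-(n-d)}|A|$.
\end{proof}

This already handles bounded $n$. If $M$ is singular then $X_i \in \Span(X_1,\ldots,X_{i-1})$ for some $i$, so Claim~\ref{box} with $A=\Omega$ gives
\begin{equation}
\label{eq:small}
\Pr[M \text{ is singular}] \le \sum_{i=1}^n q^{-(n-i+1)} \le \frac{1}{q-1} \le \frac1m.
\end{equation}

\section{Exchanging rows}
\label{sec:exchange}

Both parts of Lemma~\ref{exchange} follow from the next claim.

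\begin{claim}
\label{fixed}
Let $1 \le j \le n$, and let $W$ be a fixed subspace of dimension at least $j-1$. Then
$$
\sum_{V \in \V:\; V \supseteq W} \frac{P(V)}{\mu(V)^j} \le \binom{n}{j}.
$$
\end{claim}

\begin{proof}
Fix $V \in \V$ containing $W$. As $\dim V \le n-1$, we have $\dim(V/W) \le n-j$. So if the rows span $V$, then some $n-j$ of them span $V$ together with $W$, and the other $j$ rows lie in $V$. The rows are independent and identically distributed, so a union bound over the choice of these $j$ rows gives
$$
P(V) \le \binom{n}{j} \cdot \Pr[W+\Span(X_1,\ldots,X_{n-j})=V] \cdot \mu(V)^j.
$$
Divide by $\mu(V)^j$ and sum over $V$. The events on the right are disjoint for distinct $V$, so their probabilities add up to at most $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{exchange}]
For each linearly independent outcome of $Y_1,\ldots,Y_k$, apply Claim~\ref{fixed} with $j=k$ and $W=\Span(Y_1,\ldots,Y_k)$. Multiplying by the probability of the outcome and summing over these outcomes gives the first inequality. The second inequality is Claim~\ref{fixed} with $j=1$ and $W=\{0\}$.
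\end{proof}

\section{Congruent vectors}
\label{sec:congruent}

In this section we prove Lemma~\ref{gain}. The key point is that a random cell often misses $V$ entirely.

\begin{claim}
\label{miss}
For every $V \in \V$ we have $\Pr[B \cap V \ne \emptyset] \le \delta$.
\end{claim}

\begin{proof}
As $V$ is a proper subspace of $\Q^n$, it is orthogonal to a nonzero vector $v \in \Z^n$. After dividing $v$ by a power of two, we may assume that some coordinate $v_i$ is odd, and hence invertible modulo $K$. Recall that $B$ is the cell of a uniform point $X \in \Omega$. If $B$ meets $V$, then $\ip{v,X} \equiv 0 \pmod K$. Once the other coordinates of $X$ are fixed, this congruence confines its $i$-th coordinate to one residue class modulo $K$. That class has probability at most $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gain}]
Write $x_+=\max(x,0)$, and define
$$
f(B)=\left(\frac{|V \cap B|}{|B|}-\eta\right)_+.
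$$
Condition on $B$, which is a product of sets of size at least $K$, and reveal $Y_1,\ldots,Y_k$ in order. At each step, the span of the previous vectors has dimension at most $k-1$, so by Claim~\ref{box} it contains the next vector with probability at most $\eta$. The next vector therefore lies in $V$ and outside this span with probability at least $f(B)$. It follows that $R(V) \ge \E[f(B)^k]$.

Each cell is chosen with probability proportional to its size, so $\E\big[|V \cap B|/|B|\big]=\mu(V)$, and hence $\E[f(B)] \ge (\mu(V)-\eta)_+$. Also, $\Pr[f(B) \ne 0] \le \delta$ by Claim~\ref{miss}. H\"older's inequality now gives
$$
(\mu(V)-\eta)_+^k \le \big(\E[f(B)]\big)^k \le \Pr[f(B) \ne 0]^{k-1} \cdot \E[f(B)^k] \le \delta^{k-1}R(V).
$$
To finish, divide by $\mu(V)^k$ and apply Bernoulli's inequality $(1-x)_+^k \ge 1-kx$ with $x=\eta/\mu(V)$.
\end{proof}

\section{Completing the proof}
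\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that $c=1/800$ works. For $n \le 800$ this follows from \eqref{eq:small}, so assume $n>800$.

First, note that $\delta \le K^{-1/2}$. Indeed, if $K=2$ then $\delta \le 1/2+1/5<2^{-1/2}$, and if $K \ge 4$ then $\delta \le 2/K \le K^{-1/2}$. Next, choose $k=n-\lfloor n/20 \rfloor$. Then $k \ge 0.95n$ and $\eta \le K^{-n/20}$. Since $20e<2^6$, we also have
$$
\binom{n}{k}=\binom{n}{\lfloor n/20 \rfloor} \le (20e)^{n/20} \le K^{0.3n}.
$$
Substituting these estimates in \eqref{eq:bound} gives
$$
\Pr[M \text{ is singular}] \le K^{0.3n-(0.95n-1)/2}+n^2K^{-n/20} \le (1+n^2)K^{-n/20} \le K^{-n/40},
$$
where the last step uses $1+n^2 \le 2^{n/40}$ for $n \ge 800$. Finally, the maximality of $K$ gives $q<4K^2$, and so $m<2K^2 \le K^3$. Hence $K^{-n/40} \le m^{-n/120} \le m^{-cn}$.
\end{proof}

\paragraph{A better exponent for large $m$.}
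For any $n \ge 1$ we may instead take $k=\lfloor n/2 \rfloor+1$ in \eqref{eq:bound}. Both $\delta$ and $1/K$ are at most $2/K \le 4/\sqrt{m}$, so
$$
\Pr[M \text{ is singular}] \le (2^n+n^2)\left(\frac{4}{\sqrt m}\right)^{\lfloor n/2 \rfloor} \le 8^n m^{-(n-1)/4},
$$
which is the second bound stated in the introduction.

\end{document}
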